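\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\frakX}{\mathfrak{X}}
\newcommand{\frakY}{\mathfrak{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\BBS}{\mathcal{B}^2\mathcal{S}^1}
\newcommand{\DC}{\mathcal{DC}}
\newcommand{\opDC}{\mathrm{DC}}
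\newcommand{\Cech}{\check{C}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cts}{\mathrm{cts}}

\title{Dixmier-Douady bundles and differential cocycles via pointed covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a direct proof of the theorem of Krepski and Watts that the $2$-stack of Dixmier-Douady bundles is equivalent to the $2$-stack of differential $3$-cocycles of height $1$. The equivalence is read off from transition functions, and it is natural because the charts are indexed by the points of the base. No stackification is used, and descent for Dixmier-Douady bundles is obtained as a consequence. We also show that the theorem requires smooth bundles, and we identify the presheaf formed by the continuous ones.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}\label{s:intro}

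The classes in $H^3(M;\ZZ)$ of a manifold $M$ have several kinds of representatives. Dixmier and Douady \cite{DD} used bundles whose fibres are algebras of compact operators (DD-bundles). Hopkins and Singer \cite{HS} used differential cocycles, which combine singular cochains with differential forms. Each kind forms a bicategory over $M$, and letting $M$ vary gives two presheaves of bicategories, $\BBS$ and $\DC_1^3$. Krepski and Watts \cite[Theorem 4.3]{KW} proved that these are equivalent $2$-stacks.

Their proof, the only one we know, rests on three ingredients. The first is that DD-bundles can be glued along Morita isomorphisms \cite[Theorem 3.9]{KW}. This is the longest argument in their paper, and it draws on the refinement theorems of \cite{NS} and on the realization of cocycles by bundles in \cite{RW}. The second is the equivalence of Lerman and Malkin \cite{LM} between circle bundles and differential $2$-cocycles. The third is the uniqueness of $2$-stackification, which produces the equivalence.

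Our proof (Theorem \ref{t:main}) needs none of the three. It consists of four explicit maps
\begin{equation}\label{eq:chain}
\BBS \longleftarrow \calP \longrightarrow \calZ^2(\Cech^*) \longleftarrow \calZ^2(Q^*) \longrightarrow \DC_1^3 .
\end{equation}
Here $\calP$ consists of DD-bundles equipped with atlases, and $\calZ^2(\Cech^*)$ consists of $\Sone$-valued \v{C}ech $2$-cocycles. The first map forgets the atlas and the second records its cocycle. The last two are projections from a mapping cone $Q^*$. We index every open cover by the points of the manifold, so that neither refinement nor pullback involves a choice. As a result all four maps are strict, and no coherence data has to be constructed by hand. It remains to check, over a single manifold, that each map is surjective on objects and $1$-arrows and bijective on $2$-arrows. The $2$-stack property then passes along \eqref{eq:chain} from cochains to DD-bundles. We use only textbook facts, and in particular neither the Dixmier-Douady classification nor Kuiper's theorem.

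One point in the statement needs care. The definitions in \cite{KW} use continuous bundle maps, while the proof there identifies the Morita automorphisms of the trivial DD-bundle with the smooth circle bundles of \cite{LM}. We take bundles and bundle maps to be smooth. This is necessary: with continuous $2$-isomorphisms the two presheaves are not equivalent. Proposition \ref{p:cts} proves this and gives the correct statement for continuous bundles. It also shows that smoothness does not affect the isomorphism classes of objects or of $1$-arrows. The separate theorems of \cite{KW} on bundle gerbes with connection are not treated here.

The tools we combine are known. Covers indexed by points are due to Godement \cite[II.5.8]{Go}, the cocycle of a DD-bundle to \cite{DD}, and the double complex argument to Weil \cite{We}. The comparison of differential cochains with sheaf cohomology is familiar \cite{HS,BNV}, and descent for them in degree $2$ is in \cite{LM}. Twisted Hilbert bundles appear in \cite{BCMMS}, and patching them by an Eilenberg swindle follows Freed, Hopkins and Teleman \cite{FHT}. Our surjective equivalences are Lack's trivial fibrations \cite{La}. For finite-dimensional algebra bundles, where descent fails, see \cite{KLW}.

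\medskip

The rest of this section introduces pointed covers and surjective equivalences. Section \ref{s:dc} constructs the two right-hand maps in \eqref{eq:chain}, and Section \ref{s:dd} the two left-hand maps. Section \ref{s:main} deduces the theorem and its corollaries, and ends with the continuous case.

\subsection{Pointed Covers}\label{ss:covers}

Manifolds are Hausdorff and second countable. We identify $\Sone$ with $\RR/\ZZ$, and write it additively in Section \ref{s:dc} and multiplicatively afterwards. For an open cover $\calU=(U_i)$ and a presheaf of abelian groups $F$, let $\Cech^p(\calU;F)=\prod F(U_{i_0\dots i_p})$ be the \v{C}ech complex on all ordered tuples of indices, with differential $\delta$. A cover is \textbf{good} if its nonempty finite intersections are contractible.

\begin{definition}
A \textbf{pointed cover} of $M$ is a family of open sets $(U_i)_{i\in M}$ with $i\in U_i$. To \textbf{shrink} it is to replace each $U_i$ by an open neighbourhood of $i$ contained in $U_i$.
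\end{definition}

Pointed covers are directed under shrinking. The good ones are cofinal, since each $U_i$ contains a geodesically convex ball about $i$ for a fixed Riemannian metric. Set
\[
\Cech^*(M;F)=\varinjlim_{\calU\text{ pointed}}\Cech^*(\calU;F),
\qquad
\Cech^*(M)=\Cech^*\bigl(M;C^\infty(-,\Sone)\bigr).
\]
A smooth map $f\colon N\to M$ pulls back pointed covers and their cochains by
\[
(f^*\calU)_i=f^{-1}(U_{f(i)}),\qquad (f^*c)_{i_0\dots i_p}=f^*\bigl(c_{f(i_0)\dots f(i_p)}\bigr).
\]
These formulas are strictly compatible with composition of maps. Hence $\Cech^*(-;F)$ is a presheaf of complexes on the category of manifolds.

\subsection{Surjective Equivalences and $2$-Stacks}\label{ss:stacks}

We use the terminology of \cite{NS} and \cite[Section 1]{KW}. A presheaf of bicategories $\frakX$ has \textbf{structural} $1$-arrows, which compare iterated pullbacks, and structural $2$-arrows, namely the associators, the unitors and the coherence cells for pullback. A morphism of presheaves is \textbf{strict} if it preserves composites, identities, pullbacks and structural arrows exactly. It is an \textbf{equivalence} if it is one over every manifold.

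Let $\Gamma_\bullet$ be the nerve of a Lie groupoid, with face maps $\partial_i$. An object of the bicategory $\frakX(\Gamma_\bullet)$ of \textbf{equivariant objects} is a triple
\[
x\in\frakX(\Gamma_0),\qquad E\colon\partial_0^*x\to\partial_1^*x,\qquad \tau\colon\partial_2^*E\circ\partial_0^*E\Rightarrow\partial_1^*E,
\]
with $\tau$ associative over $\Gamma_3$. A $1$-arrow consists of $L\colon x\to x'$ and $\alpha\colon E'\circ\partial_0^*L\Rightarrow\partial_1^*L\circ E$, compatible with $\tau$ and $\tau'$. A $2$-arrow is a $2$-arrow $\beta\colon L\Rightarrow\tilde L$ compatible with $\alpha$ and $\tilde\alpha$. The presheaf $\frakX$ is a \textbf{$2$-stack} if $\frakX(M)\to\frakX(U_\bullet)$ is an equivalence for the \v{C}ech groupoid $U_\bullet$ of every open cover of every $M$.

\begin{definition}
A strict functor of bicategories is a \textbf{surjective equivalence} if it is surjective on objects, surjective on the $1$-arrows between any two given objects, and bijective on the $2$-arrows between any two given parallel $1$-arrows. A strict morphism of presheaves is a surjective equivalence if it is one over every manifold.
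\end{definition}

\begin{lemma}\label{l:lift}
Let $F\colon\frakX\to\frakY$ be a surjective equivalence of presheaves.
\begin{enumerate}
\item $F$ has a quasi-inverse $G\colon\frakY\to\frakX$.
\item $\frakX(\Gamma_\bullet)\to\frakY(\Gamma_\bullet)$ is a surjective equivalence for every Lie groupoid.
\item $\frakX$ is a $2$-stack if and only if $\frakY$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
A morphism $G$ consists of objects $Gy$, of $1$-arrows $GE\colon Gy\to Gy'$ and $f^*Gy\to Gf^*y$, and of certain $2$-arrows. Its axioms are equations between $2$-arrows. Take these data for the identity morphism of $\frakY$ and lift them through $F$: first the objects, then the $1$-arrows, and finally the $2$-arrows, whose lifts are unique. Each axiom holds because its image under $F$ does. Thus $FG\simeq\id$. Lifting identity $1$-arrows to $1$-arrows $GFx\to x$ gives $GF\simeq\id$ in the same way.

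The data $(x,E,\tau)$, $(L,\alpha)$ and $\beta$ are also subject only to equations between $2$-arrows, so the same lifting proves (2). Part (3) follows because $F$ commutes with the restriction functors.
\end{proof}

\section{Differential Cocycles}\label{s:dc}

This section compares differential cocycles with \v{C}ech cocycles. The link between them is a resolution of the sheaf of smooth $\Sone$-valued functions.

\subsection{Cocycle $2$-Categories}

\begin{definition}
The \textbf{cocycle $2$-category} $\calZ^k(A^*)$ of a cochain complex $A^*$ has the $k$-cocycles as objects. A $1$-arrow $c\to c'$ is an element $b\in A^{k-1}$ with $db=c-c'$. A $2$-arrow $b\Rightarrow\tilde b$ is an element $a\in A^{k-2}/dA^{k-3}$ with $da=\tilde b-b$. All compositions are sums.
\end{definition}

A presheaf of complexes thus gives a presheaf of $2$-categories whose structural arrows are identities. Natural chain maps give strict morphisms.

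\begin{lemma}\label{l:quasi}
A quasi-isomorphism $F\colon A^*\to B^*$ induces an equivalence $\calZ^k(A^*)\to\calZ^k(B^*)$. If $F$ is surjective, this is a surjective equivalence.
\end{lemma}

\begin{proof}
The isomorphism classes of objects form $H^k$. The isomorphism classes of $1$-arrows between two isomorphic objects form an $H^{k-1}$-torsor, and the $2$-arrows between two isomorphic $1$-arrows form an $H^{k-2}$-torsor. This proves the first claim, and hence bijectivity on $2$-arrows.

Suppose $F$ is surjective, so that $\ker F$ is acyclic. Let $c$ be a cocycle of $A^*$, let $y\in B^*$ satisfy $dy=Fc$, and let $x$ lift $y$. Then $dx-c$ is a cocycle in $\ker F$, so we can alter $x$ by an element of $\ker F$ to get $dx=c$. Taking $c=0$ lifts objects, and taking $c=c_1-c_2$ lifts $1$-arrows.
\end{proof}

\subsection{Differential Cocycles and \v{C}ech Cocycles}

Write $C^*$ for smooth singular cochains. Differential forms are regarded as cochains by integration.

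\begin{definition}[\cite{HS}]
The \textbf{differential cochains of height $1$} on $M$ are
\[
\opDC_1^k(M)=C^k(M;\ZZ)\oplus C^{k-1}(M;\RR)\oplus\Omega^k(M),\qquad d(c,h,\omega)=(dc,\ \omega-c-dh,\ d\omega),
\]
where the last summand is omitted for $k=0$. We set $\DC_1^3=\calZ^3(\opDC_1^*)=\calZ^2(\opDC_1^{*+1})$.
\end{definition}

Define a complex, vanishing in negative degrees, by
\[
R^k(M)=C^k(M;\RR/\ZZ)\oplus\Omega^{k+1}(M),\qquad d(h,\omega)=(\omega-dh,\ d\omega).
\]
For an open cover $\calU$ of $M$, let $W^*(\calU)$ be the total complex of $\Cech^*(\calU;R^*)$, with differential $D=\delta+(-1)^pd$ in \v{C}ech degree $p$. There are chain maps
\[
\opDC_1^{*+1}(M)\xrightarrow{\ q\ }R^*(M)\xrightarrow{\ r\ }W^*(\calU)\xleftarrow{\ \iota\ }\Cech^*\bigl(\calU;C^\infty(-,\Sone)\bigr).
\]
Here $q(c,h,\omega)=(h\bmod\ZZ,\ \omega)$, the map $r$ is restriction, and $\iota$ sends a function $\gamma$ with values in $\RR/\ZZ$ to $(\gamma,\gamma^*dt)\in R^0$.

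\begin{lemma}\label{l:weil}
The map $q$ is a surjective quasi-isomorphism. The map $r$ is a quasi-isomorphism for every $\calU$, and $\iota$ is a quasi-isomorphism for good $\calU$.
\end{lemma}

\begin{proof}
Clearly $q$ is surjective. A cocycle in its kernel has the form $(-dh,h,0)$ with $h$ integral, and this equals $d(-h,0,0)$.

For $r$, call a simplex \emph{small} if it lies in some $U_i$. Define $R^*_\calU(M)$ in the same way as $R^*(M)$, but with cochains defined only on small simplices. The inclusion of small chains into all chains is a chain homotopy equivalence \cite[Proposition 2.21]{Ha}; the proof, by barycentric subdivision, preserves smooth simplices. So $R^*(M)\to R^*_\calU(M)$ is a quasi-isomorphism. It now suffices to show that each augmented row
\[
0\to R^k_\calU(M)\to\Cech^0(\calU;R^k)\to\Cech^1(\calU;R^k)\to\cdots
\]
is exact. Choose a partition of unity $(\rho_l)$ subordinate to $\calU$, and for each small simplex $\sigma$ an index $l(\sigma)$ with $\sigma$ in $U_{l(\sigma)}$. A contracting homotopy $s$ for the row is
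\[
(sh)_{i_1\dots i_p}(\sigma)=h_{l(\sigma)i_1\dots i_p}(\sigma),\qquad (s\omega)_{i_1\dots i_p}=\sum_l\rho_l\,\omega_{l\,i_1\dots i_p}.
\]

For $\iota$, it suffices to show that the augmented columns are exact, that is, that $R^*(U)$ resolves $C^\infty(U,\Sone)$ when $U$ is contractible. Let $(h,\omega)\in R^k(U)$ be a cocycle. By the Poincar\'e lemma $\omega=d\eta$ for a $k$-form $\eta$, and then the cochain $\eta-h$ is closed. If $k=0$, then $\eta-h$ is constant, so $h$ is smooth and $(h,\omega)=\iota(h)$. If $k>0$, then $\eta-h=dh'$ for some $h'$, and $(h,\omega)=d(h',\eta)$.
\end{proof}

\begin{theorem}\label{t:cech}
There are a presheaf of complexes $Q^*$ and surjective equivalences
\[
\calZ^2(\Cech^*)\longleftarrow\calZ^2(Q^*)\longrightarrow\DC_1^3.
\]
\end{theorem}

\begin{proof}
Let $W^*(M)$ be the colimit of $W^*(\calU)$ over pointed covers. Directed colimits are exact and good covers are cofinal. Hence Lemma \ref{l:weil} gives quasi-isomorphisms $\iota\colon\Cech^*(M)\to W^*(M)$ and $rq\colon\opDC_1^{*+1}(M)\to W^*(M)$, both natural in $M$. Put
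\[
Q^n=\Cech^n\oplus\opDC_1^{n+1}\oplus W^{n-1},\qquad d(g,z,w)=(\delta g,\ dz,\ \iota g-rqz-Dw).
\]
The projections to the first two summands are surjective chain maps. Up to shift and sign, their kernels are the mapping cones of $rq$ and $\iota$, which are acyclic. Now apply Lemma \ref{l:quasi}.
\end{proof}

The same lemmas give descent (compare \cite[Theorem 2.7]{KW}).

\begin{proposition}\label{p:stack}
The presheaf $\DC_1^3$ is a $2$-stack.
\end{proposition}

\begin{proof}
Since $q$ induces a surjective equivalence $\DC_1^3\to\calZ^2(R^*)$, it is enough to treat $\calZ^2(R^*)$. Let $U_\bullet$ be the \v{C}ech groupoid of a cover $\calU$. The conditions on an object $(x,E,\tau)$ of $\calZ^2(R^*)(U_\bullet)$ are
\[
dx=0,\qquad dE=\delta x,\qquad d\tau=-\delta E,\qquad\delta\tau=0,
\]
and they say that $D(x,E,\tau)=0$. Likewise, the conditions on a $1$-arrow $(L,\alpha)$ and on a $2$-arrow $\beta$ are
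\[
D(L,-\alpha)=(x,E,\tau)-(x',E',\tau'),\qquad D\beta=(\tilde L,-\tilde\alpha)-(L,-\alpha).
\]
As $R^*$ vanishes in negative degrees, this identifies $\calZ^2(R^*)(U_\bullet)$ with $\calZ^2(W^*(\calU))$. The restriction functor is induced by $r$, so it is an equivalence by Lemmas \ref{l:quasi} and \ref{l:weil}.
\end{proof}

\section{Dixmier-Douady Bundles}\label{s:dd}

This section compares DD-bundles with \v{C}ech cocycles. Hilbert spaces are complex and separable, and $\KK(\calH,\calH')$ denotes the compact operators from $\calH$ to $\calH'$.

A family of bounded operators between Banach spaces is \textbf{smooth} if it is smooth when applied to each vector. This is equivalent to smoothness in norm: by the uniform boundedness principle all derivatives are locally bounded families of operators, so Taylor's formula holds in norm. Smooth bundles are therefore the same for the strong topology and the norm topology.

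\subsection{Charts}

\begin{definition}
A \textbf{DD-bundle} $\calA\to M$ is a smooth locally trivial bundle of $C^*$-algebras with fibre $\KK(\calH)$, where $\calH\neq0$ may have finite or infinite dimension. Its structure group is $\operatorname{Aut}\KK(\calH)=\operatorname{PU}(\calH)$. We write its charts as fibrewise isomorphisms $\varphi\colon\calA|_U\to\KK(\calH)$.

A \textbf{Morita isomorphism} $\calE\colon\calA\dashrightarrow\calA'$ is a smooth Banach bundle of $(\calA',\calA)$-bimodules that is locally modelled on $\KK(\calH,\calH')$. That is, near each point there are charts $\varphi$ of $\calA$ and $\varphi'$ of $\calA'$, and a fibrewise isometric chart $\psi\colon\calE|_U\to\KK(\calH,\calH')$, such that
\begin{equation}\label{eq:adapted}
\psi(x'e)=\varphi'(x')\psi(e),\qquad\psi(ex)=\psi(e)\varphi(x)\qquad(x\in\calA,\ x'\in\calA',\ e\in\calE).
\end{equation}
Such a chart $\psi$ is \textbf{adapted} to $(\varphi,\varphi')$. A \textbf{$2$-isomorphism} is a smooth isometric isomorphism of bimodule bundles.
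\end{definition}

These are the objects, $1$-arrows and $2$-arrows of $\BBS(M)$. The identity $1$-arrow of $\calA$ is $\calA$ itself. Composition is the completed tensor product $\calE'\otimes_{\calA'}\calE$, which has the adapted charts
\begin{equation}\label{eq:product}
e'\otimes e\longmapsto\psi'(e')\psi(e).
\end{equation}
Pullback makes $\BBS$ a presheaf. Its structural $1$-arrows are the bimodules defined by the canonical isomorphisms between iterated pullbacks. Its structural $2$-arrows are built from three kinds of maps and their inverses: canonical identifications of pullbacks, rebracketings of tensor products, and module actions.

\begin{lemma}\label{l:charts}\mbox{}
\begin{enumerate}
\item Two charts of $\calE$ adapted to the same pair differ by a smooth $\Sone$-valued function. So do two smooth maps $u,v\colon U\to\U(\calH)$ with $\Ad u=\Ad v$.
\item On a contractible open set, any two charts of $\calA$ differ by $\Ad u$ for a smooth $\U(\calH)$-valued map $u$.
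\item If $\psi$ is adapted to $(\varphi,\varphi')$, then $u'\psi u^*$ is adapted to $(\Ad u\circ\varphi,\ \Ad u'\circ\varphi')$. Consequently every pair of charts at a point has an adapted chart near that point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Phi$ be a bounded bimodule endomorphism of $\KK(\calH,\calH')$. Take a rank one operator $T=p'Tp$, where $p$ and $p'$ are rank one projections. Then $\Phi(T)=p'\Phi(T)p=\lambda T$ for some $\lambda\in\CC$. Since $T$ generates a dense sub-bimodule, $\Phi=\lambda\,\id$. In a smooth family, $\lambda$ is smooth because $\Phi(T)$ is. For the second claim, take $\Phi$ to be multiplication by $v^*u$.

(2) Let $m\mapsto\theta_m\in\operatorname{PU}(\calH)$ be the transition function. Fix a unit vector $\xi_0$, and let $T_\xi$ be the operator that sends $\xi_0$ to $\xi$ and vanishes on $\xi_0^\perp$. Locally we can choose a smooth unit vector $\eta(m)$ in the range of the rank one projection $\theta_m(T_{\xi_0})$. Then $u(m)\xi=\theta_m(T_\xi)\eta(m)$ defines a smooth local lift of $\theta$. By (1), the local lifts are the sections of a principal $\Sone$-bundle, and this bundle is trivial over a contractible set.

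(3) The first claim is immediate from \eqref{eq:adapted}. The second follows from it and (2).
\end{proof}

\subsection{Twisted Hilbert Bundles}

Fix an open cover $\calU$ of $M$ and a smooth $\Sone$-valued \v{C}ech $2$-cocycle $g$ on $\calU$. A \textbf{twisted bundle} $V$ over an open set $N\subset M$ consists of smooth Hilbert bundles $V_i\to U_i\cap N$ and smooth unitary isomorphisms $u_{ij}\colon V_j\to V_i$ over $U_{ij}\cap N$, such that
\begin{equation}\label{eq:g}
u_{ij}u_{jk}=g_{ijk}\,u_{ik}.
\end{equation}
Morphisms are families of smooth bundle maps that commute with the $u_{ij}$. Write $V^\infty=V\otimes\ell^2$, so that $(V^\infty)^\infty\cong V^\infty\cong V^\infty\oplus V^\infty$.

\begin{lemma}\label{l:swindle}
If $V$ and $V'$ are twisted bundles over $N$ with nonzero fibres, then $V^\infty$ and $(V')^\infty$ are unitarily isomorphic.
\end{lemma}

\begin{proof}
Put $X=V^\infty$ and $Y=(V')^\infty$. Each point has a neighbourhood in some $U_l$ over which $X_l$ and $Y_l$ are trivial with fibre $\ell^2$. Choose a unitary $J_l\colon X_l\to Y_l$ there. By \eqref{eq:g}, the maps $J_i=u^Y_{il}J_l(u^X_{il})^{-1}$ form an isomorphism of twisted bundles over this neighbourhood.

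Choose a locally finite sequence of smooth real functions $\chi_n$ with $\sum\chi_n^2=1$, each supported in the domain of such a local isomorphism $J^{(n)}$. Then $J=(\chi_nJ^{(n)})_n$ is a smooth isometric embedding of $X$ in $Y^\infty\cong Y$. The projections $1-JJ^*$ are smooth in norm, so their ranges form a twisted bundle $Z$ with $Y\cong X\oplus Z$. Hence
\[
Y\cong X\oplus Z\cong X\oplus X\oplus Z\cong X\oplus Y.
\]
By symmetry, $X\cong X\oplus Y$ as well.
\end{proof}

\begin{proposition}\label{p:realize}
There is a twisted bundle over $M$ with fibre $\ell^2$.
\end{proposition}

\begin{proof}
Call an open set \emph{admissible} if it carries a twisted bundle with nonzero fibres. Each $U_l$ is admissible: take trivial line bundles and $u_{ij}=g_{ijl}$, for which \eqref{eq:g} is the equation $\delta g=1$. Open subsets and disjoint unions of admissible sets are admissible. So is the union of two admissible sets, since by Lemma \ref{l:swindle} the bundles $V^\infty$ and $(V')^\infty$ can be glued over the intersection. Thus every relatively compact open set is admissible.

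We finish with the usual even-odd decomposition \cite[V.9]{Br}. Let $\phi\colon M\to\RR$ be continuous and proper. The sets $\phi^{-1}\bigl((n-1,n+1)\bigr)$, $n\in\ZZ$, are admissible and cover $M$. Those with $n$ even are pairwise disjoint, as are those with $n$ odd. So $M$ is a union of two admissible sets and carries a twisted bundle $V$ with nonzero fibres. Take $V^\infty$.
\end{proof}

\subsection{Atlases}

\begin{definition}\label{d:atlas}
An \textbf{atlas} for a DD-bundle $\calA$ consists of a pointed cover $(U_i)$, charts $\varphi_i$ over $U_i$, and smooth maps $u_{ij}\colon U_{ij}\to\U(\calH)$ with $\varphi_i=\Ad u_{ij}\circ\varphi_j$. Given atlases for $\calA$ and $\calA'$, an atlas for $\calE\colon\calA\dashrightarrow\calA'$ consists of charts $\psi_i$ adapted to $(\varphi_i,\varphi_i')$, over a sufficiently small pointed cover. Atlases that agree after shrinking are identified.
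\end{definition}

Let $\calP(M)$ have as objects the DD-bundles with an atlas, as $1$-arrows the Morita isomorphisms with an atlas, and as $2$-arrows all $2$-isomorphisms. Composites carry the charts \eqref{eq:product}, and identity $1$-arrows carry the charts $\varphi_i$. Atlases pull back by the formulas of Section \ref{ss:covers}. The canonical isomorphisms between iterated pullbacks preserve atlases, so the structural $1$-arrows also carry the (pulled back) charts $\varphi_i$.

With these atlases, \emph{every structural $2$-arrow is the identity map in charts}. For identifications of pullbacks, this holds by the definition of the pulled back atlas. For rebracketings, it is the associativity of operator multiplication. For module actions, it is \eqref{eq:adapted}. In particular the coherence axioms hold, $\calP$ is a presheaf of bicategories, and the forgetful morphism $\calP\to\BBS$ is strict.

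\begin{theorem}\label{t:atlas}
There are surjective equivalences $\BBS\longleftarrow\calP\longrightarrow\calZ^2(\Cech^*)$.
\end{theorem}

\begin{proof}
Every DD-bundle has an atlas, by Lemma \ref{l:charts}(2) applied to a good pointed cover by chart domains. Given atlases on its source and target, every Morita isomorphism has an atlas by Lemma \ref{l:charts}(3). The $2$-arrows of $\calP$ are those of $\BBS$. So the forgetful morphism is a surjective equivalence.

To define the second morphism, consider an object $\calA$, a $1$-arrow $\calE\colon\calA\dashrightarrow\calA'$, and a $2$-arrow $\tau\colon\calE\Rightarrow\tilde\calE$ of $\calP(M)$. By parts (1) and (3) of Lemma \ref{l:charts}, there are unique smooth $\Sone$-valued functions $g_{ijk}$, $b_{ij}$ and $a_i$ with
\begin{equation}\label{eq:gba}
u_{ij}u_{jk}=g_{ijk}\,u_{ik},\qquad
\psi_i=b_{ij}\,u'_{ij}\,\psi_j\,u_{ij}^*,\qquad
\psi_i=a_i\,(\tilde\psi_i\circ\tau).
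\end{equation}
Expand $u_{ij}u_{jk}u_{kl}$ in two ways. Express $\psi_i$ in terms of $\psi_k$, directly and through $\psi_j$. Substitute the third equation into the second. These three computations give
\[
g_{ijk}g_{ikl}=g_{jkl}g_{ijl},\qquad b_{ij}b_{jk}\,g'_{ijk}=b_{ik}\,g_{ijk},\qquad a_i\tilde b_{ij}=a_jb_{ij},
\]
that is,
\[
\delta g=1,\qquad\delta b=g/g',\qquad\delta a=\tilde b/b.
\]
So $g$, $b$ and $a$ are an object, a $1$-arrow and a $2$-arrow of $\calZ^2(\Cech^*(M))$.

By \eqref{eq:product}, the cochains $b$ multiply under composition, and the cochains $a$ multiply under both compositions. All three cochains commute with pullback. Identity and structural $1$-arrows have $b=1$. Identity and structural $2$-arrows have $a=1$, since they are the identity in charts. We have therefore defined a strict morphism $\calP\to\calZ^2(\Cech^*)$. It is a surjective equivalence because \eqref{eq:gba} can be read backwards, as follows.

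\emph{Objects.} Represent a cocycle $g$ on a pointed cover, and take the twisted bundle $V$ of Proposition \ref{p:realize}. Shrink each $U_i$ so that $V_i$ is trivial over it. Then the $u_{ij}$ become smooth maps to $\U(\ell^2)$ satisfying \eqref{eq:g}. The maps $\Ad u_{ij}$ glue the bundles $U_i\times\KK(\ell^2)$ into a DD-bundle, with an atlas whose cocycle is $g$.

\emph{$1$-arrows.} Given objects $\calA$, $\calA'$ and a cochain $b$ with $\delta b=g/g'$, shrink until this equation holds on a common cover. It says that the maps $T\mapsto b_{ij}u'_{ij}Tu_{ij}^*$ satisfy the cocycle condition. So they glue the bundles $U_i\times\KK(\calH,\calH')$ into a Banach bundle $\calE$. Since $\calA$ and $\calA'$ are glued by $\Ad u_{ij}$ and $\Ad u'_{ij}$, the local bimodule structures agree. Thus $\calE$ is a Morita isomorphism, with an atlas whose cochain is $b$.

\emph{$2$-arrows.} Given $1$-arrows $\calE$, $\tilde\calE$ and a cochain $a$, the last equation of \eqref{eq:gba} determines a $2$-isomorphism over each $U_i$. These agree on overlaps exactly when $\delta a=\tilde b/b$. So each such $a$ comes from a unique $\tau$.
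\end{proof}

\section{The Dixmier-Douady $2$-Functor}\label{s:main}

\begin{theorem}[{Krepski--Watts \cite[Theorem 4.3]{KW}}]\label{t:main}
The presheaves $\BBS$ of DD-bundles and $\DC_1^3$ of differential $3$-cocycles of height $1$ are $2$-stacks, and there is an equivalence $\mathrm{DD}\colon\BBS\to\DC_1^3$.
\end{theorem}

\begin{proof}
By Theorems \ref{t:cech} and \ref{t:atlas}, the four maps in \eqref{eq:chain} are surjective equivalences. Invert the two that point left by Lemma \ref{l:lift}(1), and compose to obtain $\mathrm{DD}$. By Proposition \ref{p:stack} and Lemma \ref{l:lift}(3), all five presheaves are $2$-stacks.
\end{proof}

Applying Lemma \ref{l:lift}(2) to the same four maps gives the equivariant version.

\begin{corollary}
For every Lie groupoid $\Gamma_1\rightrightarrows\Gamma_0$, the bicategories $\BBS(\Gamma_\bullet)$ and $\DC_1^3(\Gamma_\bullet)$ are equivalent.
\end{corollary}

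\begin{corollary}
The DD-bundles over $M$ are classified up to Morita isomorphism by $H^3(M;\ZZ)$.
\end{corollary}

\begin{proof}
By Theorem \ref{t:main} they are classified by $H^3(\opDC_1^*(M))$. The kernel of the surjection $\opDC_1^*(M)\to C^*(M;\ZZ)$ is, up to shift and sign, the cone of $\Omega^{\geq1}(M)\to C^*(M;\RR)$. By de~Rham's theorem this kernel has no cohomology in degrees $\geq2$.
\end{proof}

\subsection*{Continuous Bundles}

Let $\BBS_\cts$ be defined like $\BBS$, but with continuous bundles and bundle maps and with the strong operator topology. Let $\Cech^*_\cts(M)=\Cech^*(M;C(-,\Sone))$. The following proposition is not used in the proof of Theorem \ref{t:main}. It explains the role of smoothness there.

\begin{proposition}\label{p:cts}\mbox{}
\begin{enumerate}
\item $\BBS_\cts$ is equivalent to $\calZ^2(\Cech^*_\cts)$.
\item The forgetful functor $\BBS(M)\to\BBS_\cts(M)$ is bijective on isomorphism classes of objects, and on isomorphism classes of $1$-arrows between any two given objects.
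\item $\BBS_\cts$ is not equivalent to $\DC_1^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Repeat Section \ref{s:dd} with ``continuous'' in place of ``smooth''. Use strong continuity in Lemma \ref{l:charts} and for atlases. Use norm continuity in Lemma \ref{l:swindle} and Proposition \ref{p:realize}; the bundle obtained there is then strongly continuous as well.

(2) A smooth atlas is also a continuous one, with the same cochains. So the forgetful functor corresponds to the inclusion $\Cech^*(M)\to\Cech^*_\cts(M)$. On a good cover $\calU$, the exponential sequence identifies the degree $k$ cohomology of both \v{C}ech complexes with $\check H^{k+1}(\calU;\ZZ)$ for $k\geq1$. Thus the inclusion is an isomorphism on $H^1$ and $H^2$. As in the proof of Lemma \ref{l:quasi}, this gives the claim.

(3) The automorphism group of any $1$-arrow is $C(M,\Sone)$ in $\BBS_\cts(M)$, by (1), and $C^\infty(M,\Sone)$ in $\DC_1^3(M)$, by Theorem \ref{t:cech}. These identifications are compatible with pullback and with composition by $1$-arrows. An equivalence would therefore give group isomorphisms $\Phi_M\colon C(M,\Sone)\to C^\infty(M,\Sone)$, natural in $M$. Restricting to points shows that $\Phi_M(\gamma)=\Phi_{\mathrm{pt}}\circ\gamma$. Taking $\gamma=\id_{\Sone}$ shows that $\Phi_{\mathrm{pt}}$ is a smooth automorphism of $\Sone$, hence $z\mapsto z^{\pm1}$. But then every continuous map $M\to\Sone$ would be smooth, which is false.
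\end{proof}

\end{document}
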